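\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\Cset}{\mathbb{C}}
\newcommand{\Eab}{E_{\alpha,\beta}}
\newcommand{\N}{\mathcal{N}}
\numberwithin{equation}{section}

\title{On a short proof of the global inequalities for the two-parameter Mittag-Leffler function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a self-contained proof of the theorem of Garrappa, Gerhold, Popolizio and Simon which compares $|\Eab(z)|$ with $\Eab(\Re z)$ on the complex plane. Its difficult half depends on the reality of the zeros of $\Eab$, which these authors quote from a monograph of Popov and Sedletskii. We derive this property from a duplication lemma and one residue formula, for $\alpha\ge2$, $0\le\beta\le2\alpha-1$ and for $\alpha\ge3$, $0\le\beta\le2\alpha$. We also prove the accompanying converse statements, and we obtain the complete monotonicity of $1/\Eab$ for $1\le\alpha\le2$, $\alpha-1\le\beta\le\alpha$ by an induction, without Markov processes.
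\end{abstract}

\section{Introduction}

For $\alpha>0$ and $\beta\ge0$, the Mittag-Leffler function
\[
\Eab(z)=\sum_{k\ge0}\frac{z^k}{\Gamma(\alpha k+\beta)},\qquad z\in\Cset,
\]
is entire of order $1/\alpha$. It contains the exponential function as the case $\alpha=\beta=1$ and takes its place in fractional calculus -- see \cite[Chapter 18]{EMOT} and \cite{GKMR}. Garrappa, Gerhold, Popolizio and Simon \cite{GGPS} asked what is left of the identity $|\eu^z|=\eu^{\Re z}$ for other parameters. More precisely, they asked when one of the inequalities
\begin{equation}\label{LE}
|\Eab(z)|\le\Eab(\Re z)
\end{equation}
and
\begin{equation}\label{GE}
|\Eab(z)|\ge\Eab(\Re z)
\end{equation}
holds globally, meaning for all $z\in\Cset$. Their main result, Theorem~1 in \cite{GGPS}, gives \eqref{LE} for $\alpha\le1$, $\beta\ge\alpha$. It gives \eqref{GE} for $\alpha\ge2$, $\beta\le2\alpha-1$ and for $\alpha\ge4$, $\beta\le2\alpha$. They also show that the first range is exact.

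The proof in \cite{GGPS} is a quick deduction from two earlier results. One is Schneider's theorem \cite{Sch} on the complete monotonicity of $\Eab(-x)$, for which short arguments are known \cite{MS}. The other states that $\Eab$ has only real zeros in the two ranges given for \eqref{GE}, and this is where the difficulty lies. The question goes back to Wiman \cite{Wim}, partial answers are due to Ostrovski\u{\i} and Peresyolkova \cite{OP,Per}, and the statement needed in \cite{GGPS} comes from Chapter~3 of Popov and Sedletskii \cite{PS}, a whole chapter devoted to this problem. For the related function $\sum z^k/(k!)^\alpha$, reality of the zeros has recently been proved by a different method in \cite{KM}.

In this paper we prove the theorem without quoting either result. The argument for the zeros has three steps. First, their reality is preserved by the maps
\[
(\alpha,\beta)\mapsto(\alpha,\beta-1)\qquad\text{and}\qquad(\alpha,\beta)\mapsto(2\alpha,\beta+2\alpha).
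\]
The second map leaves $2\alpha-\beta$ unchanged, so the problem reduces to two bounded parallelograms, on which $\alpha<6$. Next, on these parallelograms a residue formula with at most two pairs of poles gives the sign of $\Eab$ along an explicit negative sequence. Finally, the Phragm\'en--Lindel\"of principle shows that the sign changes leave no room for non-real zeros.

Several of these ideas have precedents. Testing signs along this sequence is the strategy of \cite{PS}, following \cite{Wim}. The shift $\beta\mapsto\beta-1$ and the duplications $(\alpha,\beta)\mapsto(2\alpha,\beta)$ and $(\alpha,\beta)\mapsto(2\alpha,\beta+\alpha)$ belong to the work of Ostrovski\u{\i} and Peresyolkova -- see the account in \cite{BP}. Those two duplications increase $2\alpha-\beta$, and hence cannot reach the boundary of our ranges. The simplification comes from going one step further, to $\beta+2\alpha$, which removes all estimates for large $\alpha$.

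We will use only textbook facts, chiefly the following.
\begin{itemize}
\item \emph{Hadamard's theorem} \cite{Boas}. An entire function $f$ of order $\rho<1$ with $f(0)\neq0$ equals $f(0)\prod(1-z/\zeta)$, where $\zeta$ runs over its zeros. Every subproduct has order at most $\rho$.
\item \emph{The Phragm\'en--Lindel\"of principle} \cite{Boas}. An entire function is constant if it has order $<1$ and is bounded on a line, or if it has order $<1/2$ and is bounded on a half-line.
\item \emph{Bernstein's theorem} \cite{SSV}. A function $f$ on $(0,\infty)$ is completely monotone (CM), that is $(-1)^nf^{(n)}\ge0$ for all $n\ge 0$, if and only if it is the Laplace transform of a positive measure on $[0,\infty)$.
\item \emph{The leading asymptotics} \cite[Section 18.1]{EMOT}. As $z\to+\infty$, and for $\alpha=2$ uniformly as $z\to\infty$ in $|\arg z|\le3\pi/4$, one has
\begin{equation}\label{As1}
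\Eab(z)\sim\alpha^{-1}z^{(1-\beta)/\alpha}\exp(z^{1/\alpha}).
\end{equation}
Along any ray with $\alpha\pi/2<|\arg z|\le\pi$ if $\alpha<2$, and along the negative half-line if $\alpha=2$ and $\beta>3$, one has
\begin{equation}\label{As2}
-z\Eab(z)\to1/\Gamma(\beta-\alpha).
\end{equation}
\end{itemize}
The main theorem is proved in Sections \ref{S2} and \ref{S3}. Section \ref{S4} is a complement on the case $1\le\alpha\le2$.

\section{Global inequalities}\label{S2}

The following statement contains Theorem 1 of \cite{GGPS} and the converse of its first part. The condition $\alpha\ge4$ is relaxed to $\alpha\ge3$.

\begin{theorem}\label{main}
Let $\alpha>0$ and $\beta\ge0$.

{\em (a)} One has
\[
\eqref{LE}\text{ holds globally}\quad\Longleftrightarrow\quad\alpha\le1\text{ and }\beta\ge\alpha\quad\Longleftrightarrow\quad\Eab(-x)\text{ is CM}.
\]

{\em (b)} If $\alpha\ge2$ and $\beta\le2\alpha-1$, or if $\alpha\ge3$ and $\beta\le2\alpha$, then $\Eab$ has only real zeros and \eqref{GE} holds globally.
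\end{theorem}

\begin{proof}
(a) Suppose $\alpha\le1$ and $\beta\ge\alpha$. We recall the classical argument for complete monotonicity -- see \cite{Pol,MS}. Since $\eu^{-\lambda^\alpha}$ is CM, it equals $\mathbb E[\eu^{-\lambda S}]$ for some random variable $S>0$. Integration against $\lambda^{q-1}d\lambda$ gives $\mathbb E[S^{-q}]=\Gamma(q/\alpha)/(\alpha\Gamma(q))$ for $q>0$. Taking $q=\alpha(k+1)$ and summing over $k$, we get
\[
E_{\alpha,\alpha}(z)=\alpha\,\mathbb E\big[S^{-\alpha}\exp(zS^{-\alpha})\big].
\]
For $\beta>\alpha$, the beta integral yields
\[
\Eab(z)=\frac1{\Gamma(\beta-\alpha)}\int_0^1v^{\alpha-1}(1-v)^{\beta-\alpha-1}E_{\alpha,\alpha}(zv^\alpha)\,dv.
\]
In both cases $\Eab(-x)$ is CM.

Suppose next that $\Eab(-x)$ is CM, with Bernstein measure $\mu$. The moments of $\mu$ are the derivatives of $\Eab$ at zero. Hence $\Eab(z)=\int\eu^{zs}\mu(ds)$ on $\Cset$, and \eqref{LE} is the triangle inequality.

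Suppose finally that \eqref{LE} holds globally. Then $\Eab$ is bounded on the imaginary axis, so its order $1/\alpha$ is at least $1$. Moreover $\Eab\ge0$ on the real line. This excludes $\beta=0$, because $E_{\alpha,0}(z)=zE_{\alpha,\alpha}(z)$. By \eqref{As2} it also excludes $0<\beta<\alpha\le 1$, because then $\Gamma(\beta-\alpha)<0$.

\medskip

(b) Both conclusions are stable under locally uniform limits, the first by Hurwitz's theorem. We may therefore assume $\alpha>2$ and $\beta>0$. Theorem \ref{zeros} below shows that all zeros are negative, so that
\begin{equation}\label{Had}
\Gamma(\beta)\Eab(z)=\prod_{n\ge1}\Big(1+\frac z{a_n}\Big),\qquad a_n>0.
\end{equation}
As in \cite{GGPS}, we conclude from $|1+z/a_n|\ge|1+\Re z/a_n|$.
\end{proof}

\section{Negative zeros}\label{S3}

Let $\N$ be the set of pairs $(\alpha,\beta)$ with $\alpha>2$ and $\beta>0$ for which all zeros of $\Eab$ are negative. Since the Taylor coefficients are positive, this is the same as asking that all zeros be real. We start with the two stability properties.

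\begin{lemma}\label{dup}
If $(\alpha,\beta)\in\N$, then $(2\alpha,\beta+2\alpha)\in\N$. If moreover $\beta>1$, then $(\alpha,\beta-1)\in\N$.
\end{lemma}

\begin{proof}
Set $G=E_{\alpha,\alpha+\beta}$, so that $zG(z)=\Eab(z)-1/\Gamma(\beta)$. For $\Re z\ge0$ and $z\ne0$, every factor in \eqref{Had} has modulus greater than $1$, whence $G(z)\neq0$. Since $G(0)\ne0$, the zeros $\zeta$ of $G$ all satisfy $\Re\zeta<0$. They are symmetric under conjugation, and $|z-\zeta|>|{-z}-\bar\zeta|$ for $\Re z>0$. Hadamard's product thus gives $|G(z)|>|G(-z)|$, and so
\[
2zE_{2\alpha,\beta+2\alpha}(z^2)=G(z)-G(-z)\neq0,\qquad\Re z>0.
\]
This is the first claim. The second one follows from
\[
\frac{E_{\alpha,\beta-1}(z)}{\Eab(z)}=\beta-1+\alpha\,\frac{z\Eab'(z)}{\Eab(z)}=\beta-1+\alpha\sum_{n\ge1}\frac z{z+a_n},
\]
since the imaginary part of the right-hand side has the sign of $\Im z$.
\end{proof}

From now on we write
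\[
\theta=\frac\pi\alpha,\qquad\delta=\frac{\beta-1}\alpha,\qquad t_n=\frac{\pi(n+\delta)}{\sin\theta}\quad(n\ge1).
\]

\begin{lemma}\label{count}
Let $\alpha>2$ and $\beta>0$. If $(-1)^n\Eab(-t_n^\alpha)>0$ for all $n\ge1$, then $(\alpha,\beta)\in\N$.
\end{lemma}

\begin{proof}
Since $\Eab(0)>0$, there are zeros $-b_n$ with $0<b_1<t_1^\alpha<b_2<t_2^\alpha<\cdots$. Write $\Gamma(\beta)\Eab=PQ$, where $P(z)=\prod(1+z/b_n)$ and $Q$ is the product over the remaining zeros. Put $c=\pi/\sin\theta$, and recall that $\int_0^\infty\log(1+v^{-\alpha})\,dv=c$. Comparing a sum with an integral, we obtain, as $y\to+\infty$,
\begin{align*}
\log P(y^\alpha)&\ge\int_{1+\delta}^\infty\log\Big(1+\Big(\frac y{cv}\Big)^\alpha\Big)dv
=y-\int_0^{1+\delta}\log\Big(1+\Big(\frac y{cv}\Big)^\alpha\Big)dv\\
&=y-(\alpha+\beta-1)\log y+{\rm O}(1).
\end{align*}
By \eqref{As1}, it follows that $Q(y^\alpha)={\rm O}(y^\alpha)$. The entire function $(Q(z)-1)/z$ is therefore bounded on the positive half-line. Its order is at most $1/\alpha<1/2$, so it is constant. Thus $Q$ is a real polynomial of degree at most one, and it has no non-real zero.
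\end{proof}

The next proposition contains all the estimates that we need.

\begin{proposition}\label{sign}
One has $(-1)^n\Eab(-t_n^\alpha)>0$ for all $n\ge1$ in each of the two cases
\[
\text{\em (i)}\ \ 2<\alpha<3,\ \ 2\alpha-2<\beta\le2\alpha-1;\qquad\quad
\text{\em (ii)}\ \ 3\le\alpha<6,\ \ 2\alpha-1<\beta\le2\alpha.
\]
\end{proposition}

\begin{proof}
Set $p=\beta-\alpha-1\in(-1,\alpha-1]$. Let $H$ be the Hankel contour made of the circle $|s|=2$ and the two sides of the cut $(-\infty,-2]$. For $t>0$, Hankel's formula reads $t^{w-1}/\Gamma(w)=\frac1{2\pi\iu}\int_H\eu^{ts}s^{-w}ds$. Summing a geometric series, we get
\[
t^{\beta-1}\Eab(-t^\alpha)=\frac1{2\pi\iu}\int_H\frac{\eu^{ts}s^{-p-1}}{1+s^\alpha}\,ds
=\frac{t^p}{\Gamma(p+1)}-\frac1{2\pi\iu}\int_H\frac{\eu^{ts}s^{\alpha-p-1}}{1+s^\alpha}\,ds.
\]
The last integrand is integrable at zero, and its residue at a root $s$ of $1+s^\alpha$ is $s^{-p}\eu^{ts}/\alpha$. We move $H$ onto the rays $\arg s=\pm\omega$, where $\omega=2\theta$ if $\alpha<4$ and $\omega=4\theta$ if $\alpha\ge4$. In both cases $\pi/2<\omega\le\pi$, and $s^\alpha$ is positive on the rays. We cross the poles $\eu^{\pm\iu\theta}$, and also $\eu^{\pm3\iu\theta}$ if $\alpha\ge4$. This gives
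\begin{equation}\label{res}
t^{\beta-1}\Eab(-t^\alpha)=-A\cos(t\sin\theta-p\theta)+T-R-R',
\end{equation}
where
\[
A=\frac2\alpha\,\eu^{t\cos\theta},\qquad T=\frac{t^p}{\Gamma(p+1)},\qquad
R=\frac1\pi\int_0^\infty\eu^{tr\cos\omega}\sin(tr\sin\omega-p\omega)\,\frac{r^{\alpha-p-1}}{1+r^\alpha}\,dr,
\]
and $R'$ comes from the second pair of poles. Thus $R'=0$ for $\alpha<4$, and $|R'|\le\frac2\alpha\eu^{t\cos3\theta}\le\frac12$ for $4\le\alpha<6$.

Now take $t=t_n$, that is $t=\pi\nu/\sin\theta$ with $\nu=n+1+p/\alpha\ge2+p/\alpha$. The first term on the right of \eqref{res} becomes $(-1)^nA$, so it suffices to prove
\begin{equation}\label{goal}
A>T+|R|+|R'|.
\end{equation}
We will use the derivatives
\begin{equation}\label{der}
\frac d{d\alpha}(\pi\cot\theta)=\Big(\frac\theta{\sin\theta}\Big)^2,\qquad
\frac d{d\alpha}\Big(\frac\pi{\sin\theta}\Big)=\Big(\frac\theta{\sin\theta}\Big)^2\cos\theta,
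\end{equation}
in which $\theta/\sin\theta$ is at least $1$ and decreases with $\alpha$.

\medskip

\emph{Case} (i). Put $\varepsilon=\alpha-2\in(0,1)$ and $\tau=2\pi\nu/\sqrt3$. Then $\varepsilon-1<p\le\varepsilon$ and $\nu>3/2$, so that $4<\pi\nu\le t\le\tau$. By \eqref{der}, $\cot\theta$ is concave in $\alpha\in[2,3]$. Hence $\cot\theta\ge\varepsilon/\sqrt3$ and $t\cos\theta\ge\varepsilon\tau/2$. We also have $\alpha/2\le\eu^{\varepsilon/2}$, and the convexity of $\log\Gamma$ gives $\Gamma(1+p)\ge\eu^{-\gamma p}$, where $\gamma=0.577\ldots$ is Euler's constant. Therefore
\[
A\ge\eu^{\varepsilon(\tau-1)/2}\qquad\text{and}\qquad T\le(\eu^\gamma t)^p.
\]
In the integral $R$ we have $\cos\omega\le-1/2$ and $0\le\sin\omega\le\pi-\omega\le\pi\varepsilon/2$. Since $1\le\alpha-p-1<2$, we also have $r^{\alpha-p-1}/(1+r^\alpha)\le r$. Using $|\sin u|\le|u|$, we find
\[
|R|\le\int_0^\infty\eu^{-tr/2}\Big(\frac{\varepsilon tr}2+|p|\Big)r\,dr=\frac{8\varepsilon+4|p|}{t^2}.
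\]
If $p<0$, then $T\le2^p\le1-|p|/2$ and $|R|\le\varepsilon/2+|p|/4$, whereas $A>1+\varepsilon$. This proves \eqref{goal}. If $p\ge0$, then $\nu\ge2$. Hence $t\ge2\pi$, which gives $|R|<\varepsilon/3$, and $\tau>7$, which gives $(\tau-1)/2>1+\log\tau$. Consequently
\[
A>(\eu\tau)^\varepsilon\ge(\eu^\gamma\tau)^\varepsilon\big(1+(1-\gamma)\varepsilon\big)\ge T+(1-\gamma)\varepsilon>T+|R|.
\]

\emph{Case} (ii). Here $1<p\le\alpha-1$. Splitting the integral at $r=1$ gives
\[
|R|\le\frac1\pi\Big(\frac1{\alpha-p}+\frac1p\Big)\le\frac1\pi\Big(1+\frac1{\alpha-1}\Big)<\frac12,
\]
so that $|R|+|R'|<1$. Moreover $t\ge\alpha\nu>7$, whence $A>\eu^{7/2}/3>11$. It is thus enough to show that $A/T>9/8$, for then $A-T>A/9>1$.

Stirling's bound $\Gamma(p+1)\ge\sqrt{2\pi p}\,(p/\eu)^p$ and the inequality $\eu u\le\eu^u$ at $u=t/(4p)$ yield $T\le\frac25\,4^p\eu^{t/4}$. Hence
\[
\log\frac AT\ge\log\frac5\alpha+\nu g(\alpha)-p\log4,\qquad\text{where}\quad g(\alpha)=\pi\cot\theta-\frac\pi{4\sin\theta}.
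\]
We have $g(3)=\pi/(2\sqrt3)>0.9$, and $g'\ge3/4$ by \eqref{der}. So $g(\alpha)\ge g_0=0.9+\frac34(\alpha-3)$. Since $g_0<\alpha\log4$, the quantity $(2+p/\alpha)g_0-p\log4$ is smallest at $p=\alpha-1$, where $2+p/\alpha\ge8/3$. We arrive at
\[
\log\frac AT\ge\log\frac5\alpha+2.4+2(\alpha-3)-(\alpha-1)\log4.
\]
The right-hand side increases on $[3,\infty)$, and its value at $\alpha=3$ is $0.138\ldots>\log(9/8)$.
\end{proof}

\begin{theorem}\label{zeros}
The set $\N$ contains the regions $\{\alpha>2,\ 0<\beta\le2\alpha-1\}$ and $\{\alpha\ge3,\ 0<\beta\le2\alpha\}$.
\end{theorem}

\begin{proof}
By Lemma \ref{count} and Proposition \ref{sign}, the parallelograms (i) and (ii) lie in $\N$. The duplication of Lemma \ref{dup} doubles $\alpha$ and preserves $2\alpha-\beta$. Applied repeatedly to (ii), it gives the whole strip $\{\alpha\ge3,\ 2\alpha-1<\beta\le2\alpha\}$. Repeated shifts $\beta\mapsto\beta-1$ of this strip and of (i) cover both regions.
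\end{proof}

The proof of Theorem \ref{main} is now complete.

\begin{remark}
{\em (a)} At the corner $(\alpha,\beta)=(2,3)$, formula \eqref{res} reads $t^2E_{2,3}(-t^2)=1-\cos t$, and \eqref{goal} turns into an equality. This is why Case {\em (i)} has to keep track of the first order in $\alpha-2$, while crude bounds suffice in Case {\em (ii)}.

\medskip

{\em (b)} The results of \cite{PS} also give the simplicity and the location of the zeros. Neither is needed for Theorem \ref{main}, and Theorem \ref{zeros} makes no claim about them.
\end{remark}

\section{The reverse inequality for $1\le\alpha\le2$}\label{S4}

The following proposition is proved in \cite{GGPS} through recurrent extensions of self-similar Markov processes, after Patie \cite{Pat} for $\beta=\alpha$, and an analytic proof is asked for there. Our argument is a discrete form of their first-passage idea. The underlying skip-free Gr\"unwald--Letnikov approximation is well known -- see e.g.\ \cite{BKT} -- but no probability is required.

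\begin{proposition}\label{CM}
If $1\le\alpha\le2$ and $\alpha-1\le\beta\le\alpha$, then $1/\Eab$ is CM.
\end{proposition}

\begin{proof}
We will use three standard facts \cite{SSV}: products of CM functions are CM, pointwise limits of CM functions are CM, and $1/\rho$ is CM whenever $\rho>0$ and $\rho'$ is CM. In particular we may assume $\beta>0$. For $x>0$, define $f_n(x)$ by
\[
\sum_{n\ge0}f_n(x)w^n=\frac{(1-w)^{\alpha-\beta}}{(1-w)^\alpha-xw},\qquad\text{so that}\qquad
f_n(x)=\sum_{k=0}^n\frac{\Gamma(n-k+\alpha k+\beta)}{\Gamma(n-k+1)}\,\frac{x^k}{\Gamma(\alpha k+\beta)}>0.
\]
The ratio of gamma functions is equivalent to $n^{\alpha k+\beta-1}$ as $n\to\infty$. For $k\ge1$ it is at most $(4n)^{\alpha k+\beta-1}$, since $\Gamma(y+s)\le(y+s)^s\,\Gamma(y)$ for $y>0$ and $s\ge0$. By dominated convergence, $n^{1-\beta}f_n(x/n^\alpha)\to\Eab(x)$. It remains to see that $1/f_n$ is CM.

Our assumptions on $\alpha$ and $\beta$ ensure that
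\[
(1-w)^\alpha=1-\alpha w+\sum_{k\ge2}c_kw^k\qquad\text{and}\qquad(1-w)^{\alpha-\beta}=1-\sum_{k\ge1}d_kw^k
\]
with $c_k,d_k\ge0$. Comparing coefficients gives $f_0=1$ and, for $n\ge1$,
\[
\rho_n:=\frac{f_n}{f_{n-1}}=\alpha+x-\sum_{k=2}^nc_k\frac{f_{n-k}}{f_{n-1}}-d_n\frac{f_0}{f_{n-1}}.
\]
Suppose that $1/\rho_1,\dots,1/\rho_{n-1}$ are CM. Each ratio on the right is a product, possibly empty, of these functions. Hence $\rho_n'$ is CM, and so is $1/\rho_n$. By induction, $1/f_n=1/(\rho_1\cdots\rho_n)$ is CM for all $n$.
\end{proof}

We can now recover the other characterizations of \eqref{GE} found in \cite{GGPS}.

\begin{corollary}\label{conv}
{\em (a)} If $1\le\alpha<2$ and \eqref{GE} holds globally, then $\alpha-1\le\beta\le\alpha$ and $1/\Eab$ is CM.

{\em (b)} For $\alpha=1$, the inequality \eqref{GE} holds globally if and only if $\beta\le1$, if and only if $1/E_{1,\beta}$ is CM.

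{\em (c)} For $\alpha=2$, the inequality \eqref{GE} holds globally if and only if $\beta\le3$, if and only if $E_{2,\beta}$ has only real zeros.
\end{corollary}

\begin{proof}
(a) If $\beta\notin[\alpha-1,\alpha]$, then $\Gamma(\beta-\alpha)>0$. Fix a small $\eta>0$. By \eqref{As2}, $\Eab(-x)$ is positive for large $x$ and
\[
|\Eab(-x+\iu\eta x)|\,/\,\Eab(-x)\to(1+\eta^2)^{-1/2}<1\qquad\text{as }x\to\infty,
\]
so \eqref{GE} fails. The last assertion is then Proposition \ref{CM}.

(b) By (a), the global inequality implies that $1/E_{1,\beta}$ is CM. This in turn makes $E_{1,\beta}$ log-concave on $(0,\infty)$. For $\beta>0$, log-concavity at zero reads $2\Gamma(\beta+1)^2\le\Gamma(\beta)\Gamma(\beta+2)$, that is $\beta\le1$. Finally, for $0<\beta<1$, Kummer's transformation gives
\[
\Gamma(\beta)\,\eu^{-z}E_{1,\beta}(z)=\sum_{k\ge0}\frac{\beta-1}{\beta-1+k}\,\frac{(-z)^k}{k!}=1+(1-\beta)\int_0^1(1-\eu^{-zv})\,v^{\beta-2}\,dv.
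\]
The real part of the right-hand side is at least its value at $\Re z$, which proves \eqref{GE}. The cases $\beta=0,1$ follow by continuity.

(c) Theorem \ref{main} covers $\beta\le3$, so let $\beta>3$. Having order $1/2$, the function $E_{2,\beta}$ has infinitely many zeros, and their real parts tend to $-\infty$ by \eqref{As1}. By \eqref{As2}, all but finitely many of them satisfy $E_{2,\beta}(\Re z)>0$. Such a zero is non-real and violates \eqref{GE}.
\end{proof}

\section{Discussion and open problems}

Theorem \ref{main} and Corollary \ref{conv} settle \eqref{LE} for all parameters, and \eqref{GE} on the lines $\alpha=1$ and $\alpha=2$. We have not revisited the results of \cite{GGPS} on log-convexity, or on the validity of \eqref{GE} in half-planes and outside compact sets. Nor do we decide the two conjectures of that paper.

For $1<\alpha<2$, the conjectured sufficiency of $\alpha-1\le\beta\le\alpha$ for \eqref{GE} does not follow from Proposition \ref{CM}, which controls $\Eab$ only to the right of its largest real zero. For $\alpha>2$, it is conjectured in \cite{GGPS} that the zeros are all real exactly when $\beta\le f(\alpha)$, for some increasing convex function $f$. Our results show that such a function would satisfy
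\[
f(2\alpha)\ge f(\alpha)+2\alpha\quad\text{for }\alpha>2\qquad\text{and}\qquad f(\alpha)\ge2\alpha\quad\text{for }\alpha\ge3.
\]
The existence of $f$ would follow if the shift $\beta\mapsto\beta-1$ in Lemma \ref{dup} could be replaced by an arbitrary decrease of $\beta$, although its monotonicity and convexity would remain to be proved. We do not know whether this replacement is possible.

\begin{thebibliography}{99}
\small

\bibitem{BKT} B. Baeumer, M. Kov\'acs and L. Toniazzi. Boundary conditions for nonlocal one-sided pseudo-differential operators and the associated stochastic processes II. arXiv:2103.00715.

\bibitem{BP} \'A. Baricz and A. Prajapati. Radii of starlikeness and convexity of generalized Mittag-Leffler functions. arXiv:1901.04333.

\bibitem{Boas} R. P. Boas. \emph{Entire Functions}. Academic Press, New York, 1954.

\bibitem{EMOT} A. Erd\'elyi, W. Magnus, F. Oberhettinger and F. G. Tricomi. \emph{Higher Transcendental Functions}, Vol. III. McGraw-Hill, New York, 1955.

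\bibitem{GGPS} R. Garrappa, S. Gerhold, M. Popolizio and T. Simon. On some inequalities for the two-parameter Mittag-Leffler function in the complex plane. \emph{J. Math. Anal. Appl.} 551 (2025), 129588.

\bibitem{GKMR} R. Gorenflo, A. A. Kilbas, F. Mainardi and S. Rogosin. \emph{Mittag-Leffler Functions, Related Topics and Applications}. 2nd ed., Springer, Berlin, 2020.

\bibitem{KM} Z. Kabluchko and A. Marynych. Real-rootedness of $\sum_{k=0}^n\binom nk^\gamma z^k$ and $\sum_{k=0}^\infty z^k/(k!)^\gamma$. arXiv:2611.40129.

\bibitem{MS} K. S. Miller and S. G. Samko. A note on the complete monotonicity of the generalized Mittag-Leffler function. \emph{Real Anal. Exchange} 23 (1997/98), 753--755.

\bibitem{OP} I. V. Ostrovski\u{\i} and I. N. Peresyolkova. Nonasymptotic results on distribution of zeros of the function $E_\rho(z,\mu)$. \emph{Anal. Math.} 23 (1997), 283--296.

\bibitem{Pat} P. Patie. Infinite divisibility of solutions to some self-similar integro-differential equations and exponential functionals of L\'evy processes. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 45 (2009), 667--684.

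\bibitem{Per} I. N. Peresyolkova. On distribution of zeros of generalized functions of Mittag-Leffler's type. \emph{Mat. Stud.} 13 (2000), 157--164.

\bibitem{Pol} H. Pollard. The completely monotonic character of the Mittag-Leffler function $E_a(-x)$. \emph{Bull. Amer. Math. Soc.} 54 (1948), 1115--1116.

\bibitem{PS} A. Yu. Popov and A. M. Sedletskii. Distribution of roots of Mittag-Leffler functions. \emph{J. Math. Sci.} 190 (2013), 209--409.

\bibitem{SSV} R. L. Schilling, R. Song and Z. Vondra\v{c}ek. \emph{Bernstein Functions}. 2nd ed., De Gruyter, Berlin, 2012.

\bibitem{Sch} W. R. Schneider. Completely monotone generalized Mittag-Leffler functions. \emph{Expo. Math.} 14 (1996), 3--16.

\bibitem{Wim} A. Wiman. \"Uber die Nullstellen der Funktionen $E_a(x)$. \emph{Acta Math.} 29 (1905), 217--234.

\end{thebibliography}

\end{document}
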